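\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOs}{\mathcal{O}^*}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Minimal directed feedback vertex sets: fewer than $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a directed graph on $n$ vertices has at most $1.99^n$ minimal feedback vertex sets. To our knowledge, no bound of the form $(2-\varepsilon)^n$ was known. We obtain bounds of this form also for maximal irredundant sets and for maximal induced subgraphs from any proper minor-closed class, and we show that none holds for minimal directed multicuts.
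\end{abstract}

\section{Introduction}

A theorem of Moon and Moser~\cite{MM} says that a graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets. The analogous question can be asked about the inclusion-maximal or inclusion-minimal solutions of any vertex subset problem, and the answer limits how fast these solutions can be listed. Sperner's theorem always gives the bound $\cO(2^n/\sqrt n)$. The first thing to decide for a given problem is whether the base $2$ can be lowered. Table~\ref{tab} lists some problems for which this has been done.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Objects & Upper bound & Reference\\
\hline
minimal dominating sets & $\cO(1.7159^n)$ & \cite{FGPS}\\
minimal connected dominating sets & $\cO((2-\varepsilon)^n)$ & \cite{LPS}\\
maximal induced $d$-degenerate subgraphs & $\cO((2-\varepsilon_d)^n)$ & \cite{PP}\\
maximal irredundant sets of claw-free graphs & $\cO(1.9341^n)$ & \cite{GKS}\\
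minimal feedback vertex sets of undirected graphs & $\cO(1.8527^n)$ & \cite{GL}, after \cite{FGPR}\\
minimal feedback vertex sets of tournaments & $\cO(1.5949^n)$ & \cite{MT}, after \cite{GM}\\
\hline
\end{tabular}
\caption{Some earlier bounds on the number of minimal or maximal solutions.}\label{tab}
\end{table}

A \emph{feedback vertex set} is a set of vertices that meets every cycle. The table covers undirected graphs and tournaments, but not general digraphs. For these, Razgon~\cite{Razgon} finds one feedback vertex set of minimum size in time $\cOs(1.9977^n)$.\footnote{We write $\cOs(\cdot)$ when polynomial factors are omitted.} This does not bound the number of minimal ones. As far as we know, the following question has remained open; see~\cite{GM,MT} for background.

\begin{question}\label{q}
Is there an $\varepsilon>0$ such that every digraph on $n$ vertices has $\cO((2-\varepsilon)^n)$ minimal feedback vertex sets?
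\end{question}

The recent subexponential algorithms for satisfiability and related problems (see~\cite{KKN}) do not address this question. Even tournaments can have $21^{n/7}>1.54^n$ minimal feedback vertex sets~\cite{GM}, so listing them takes exponential time.

The difficulty is that high degrees in a digraph need not create local obstructions. Take the digraph on $\mathbb Z_n$ with arcs from $i$ to $i+1,\dots,i+d$. All its in-degrees and out-degrees are $d$, yet it has no cycle shorter than $n/d$, and at least a $2^{-d}$ fraction of its vertex subsets are acyclic.

\smallskip\noindent\textbf{Our results.} We answer Question~\ref{q} positively.

\begin{theorem}\label{thm:main}
Every digraph on $n$ vertices has at most $1.99^n$ minimal feedback vertex sets. They can be listed in time $\cOs(1.99^n)$.
\end{theorem}

The plan of the proof comes from the algorithm of Bliznets, Fomin, Pilipczuk and Villanger~\cite{BFPV} for largest induced chordal subgraphs, specifically from its last case, Branch~B.2. There the vertices are divided into heavy and light ones. Heavy vertices give a saving because a \emph{feasible} set is unevenly distributed over their neighbourhoods. Light vertices give a saving because an \emph{optimal} set cannot omit too many of them. A potential function adds up the two savings.

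We need a new argument on each side. For light vertices, the exchange argument of~\cite{BFPV} requires maximum cardinality, and we replace it by one that uses only maximality. For heavy vertices there may be no saving at any single vertex. We explore them by a depth-first search with randomly ordered neighbours, and find the saving by counting record values of a topological order over the entire search. Averaging over random orders and applying Jensen's inequality is in the spirit of Paturi, Pudl\'ak and Zane~\cite{PPZ}.

The same division into heavy and light vertices settles two more cases. The first is that of maximal irredundant sets. A largest and a smallest such set can be found faster than $2^n$~\cite{BR}, but we know of bounds on their number only for special graph classes~\cite{GKS}; see~\cite{CCDV} for recent work on listing them.

\begin{theorem}\label{thm:irr}
Every graph on $n$ vertices has at most $1.965^n$ maximal irredundant sets. They can be listed in time $\cOs(1.965^n)$.
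\end{theorem}

The second is a counterpart of the theorem of Pilipczuk and Pilipczuk~\cite{PP} on degenerate subgraphs. It does not follow from their theorem, since a maximal induced planar subgraph, say, need not be a maximal $5$-degenerate one.

\begin{theorem}\label{thm:minor}
For every proper minor-closed class $\Pi$ there is an $\varepsilon>0$ such that every graph on $n$ vertices has $\cO((2-\varepsilon)^n)$ maximal vertex sets inducing a graph from $\Pi$. They can be listed in time $\cOs((2-\varepsilon)^n)$.
\end{theorem}

Finally, Theorem~\ref{thm:main} fails if we have to meet paths between prescribed pairs instead of cycles.

\begin{theorem}\label{thm:cut}
For every $\varepsilon\in(0,1)$ there are arbitrarily large acyclic digraphs with terminal pairs that have at least $(2-\varepsilon)^n$ minimal multicuts, where $n$ is the number of vertices.
\end{theorem}

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prop}--\ref{sec:const}. Section~\ref{sec:more} contains the proofs of Theorems~\ref{thm:irr}--\ref{thm:cut}, and Section~\ref{sec:concl} lists open questions.

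\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} Digraphs may have loops and pairs of opposite arcs, and both count as cycles. A set $X$ is \emph{acyclic} in a digraph $H$ if $H[X]$ has no directed cycle. We write $\M(H)$ for the family of inclusion-maximal acyclic sets. These are the complements of the minimal feedback vertex sets. Given a set of ordered pairs of distinct vertices, a \emph{multicut} is a vertex set that meets every directed path from $s$ to $t$, for each given pair $(s,t)$. It is allowed to contain $s$ or $t$.

Undirected graphs are simple, and $N(\cdot)$ and $N[\cdot]$ denote open and closed neighbourhoods. A vertex $w$ is a \emph{private neighbour} of $v\in X$ if $N[w]\cap X=\{v\}$. The set $X$ is \emph{irredundant} if each of its vertices has a private neighbour.

We use two known tools. The second is needed only in Section~\ref{sec:more}.

\begin{proposition}[\cite{SS}]\label{prop:delay}
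The minimal feedback vertex sets of a digraph can be listed with polynomial delay.
\end{proposition}

\begin{proposition}[\cite{McD}]\label{prop:conc}
Let $f$ be a function of $k$ independent random variables that changes by at most $M$ when one variable is changed. Then $\Pr[f\le \E f-t]\le \exp(-2t^2/(kM^2))$ for all $t\geq 0$.
\end{proposition}

\section{Properties of maximal acyclic sets}\label{sec:prop}

Our algorithm decides vertices one at a time and removes them from the current digraph $H$. To \emph{reject} $v$ is to delete it, which gives $H-v$. To \emph{accept} a loopless vertex $v$ is to add an arc from every in-neighbour of $v$ to every out-neighbour of $v$, and then delete $v$. The result is denoted by $H/v$ and may have new loops. This bypassing operation is standard; see Levy and Low~\cite{LL}. In a loopless digraph we call a vertex \emph{light} if it has at most two in-neighbours, and \emph{heavy} otherwise.

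\medskip\noindent\textbf{Property (1).} \emph{Let $X\in\M(H)$. If $v\notin X$, then $X\in\M(H-v)$. If $v\in X$, then $X\sm\{v\}\in\M(H/v)$.}\smallskip

The first statement is clear. For the second, let $Y\subseteq V(H)\sm\{v\}$. A cycle of $(H/v)[Y]$ expands to a closed walk of $H[Y\cup\{v\}]$. Conversely, as $v$ has no loop, a cycle of $H[Y\cup\{v\}]$ becomes a cycle of $(H/v)[Y]$ when $v$ is skipped. So $Y$ is acyclic in $H/v$ exactly when $Y\cup\{v\}$ is acyclic in $H$.

\medskip\noindent\textbf{Property (2).} \emph{Let $X$ be acyclic in $D$, and let $\prec$ be a topological order of $D[X]$. Suppose that $H$ arises from $D$ by accepting some vertices of $X$ and rejecting some other vertices. If $(a,b)$ is an arc of $H$ and $a,b\in X$, then $a\prec b$.}\smallskip

Indeed, by induction, every arc of $H$ stands for a walk of $D$ whose inner vertices were all accepted.

\medskip\noindent\textbf{Property (3).} \emph{For every vertex $v$ of a loopless digraph $H$, each $X\in\M(H)$ contains $v$ or an in-neighbour of $v$.}\smallskip

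Otherwise $X\cup\{v\}$ would be acyclic. This is the saving we use at light vertices.

\medskip\noindent\textbf{Property (4).} \emph{If $H$ and $H/v$ are loopless and all vertices of $H$ are heavy, then all vertices of $H/v$ are heavy.}\smallskip

Only the out-neighbours of $v$ lose an in-neighbour. Each of them inherits all in-neighbours of $v$, and there are at least three of those.

\section{The algorithm}\label{sec:algo}

Let $D$ be a digraph on $n$ vertices. We describe a branching algorithm whose leaves include all members of $\M(D)$, and we put weights on its branches in order to count them. The constants are
\[
\tau=0.987,\qquad (c_1,c_2,c_3,c_4)=(11,5,2,0).
\]

Fix a numbering of $V(D)$, which is used to break all ties. A \emph{seed} $\sigma$ assigns a permutation $\sigma_v$ of three elements to every vertex $v$. Once the seed is fixed, the algorithm is deterministic. It maintains a digraph $H$, a stack of vertices, and a \emph{state} $s\in\{1,2,3,4\}$. A vertex may occur on the stack several times, and its occurrences are not removed when it leaves $H$. Initially $H=D$, the stack is empty, and $s=4$.

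While $H$ is nonempty, the algorithm performs a \emph{round}, which consists of the first applicable step below.

\medskip\noindent\textbf{Step 1.} \emph{If some vertex has a loop, reject it and set $s=4$. This is a single branch, of weight $1$.}

\medskip\noindent\textbf{Step 2.} \emph{If some vertex $v$ is light, let $x_1,\dots,x_d$ be its in-neighbours and put $x_{d+1}=v$. For each $i\in\{1,\dots,d+1\}$ create a branch of weight $\tau^{-6}$ that rejects $x_1,\dots,x_{i-1}$, accepts $x_i$, and sets $s=4$.}

\medskip\noindent\textbf{Step 3.} \emph{Now all vertices are heavy. Pop the stack until a vertex $v$ of $H$ has been popped. If the stack runs out first, let $v$ be the first vertex of $H$. Create two branches.}
\begin{itemize}
\item[(a)] \emph{Reject $v$ and replace $s$ by $\min(s+1,4)$. The weight is $1$.}
\item[(b)] \emph{Arrange the first three in-neighbours of $v$ in $H$ according to $\sigma_v$, as $(w_1,w_2,w_3)$. Push $w_3,w_2,w_1$ in this order, accept $v$, and set $s=1$. The weight is $\tau^{c_s-6}$, where $s$ is the state at the start of the round.}
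\end{itemize}
In branch (b) we call $v$ a \emph{pivot} and $(w_1,w_2,w_3)$ its \emph{list}. Steps 1 and 2 leave the stack unchanged.

The \emph{weight of a leaf} of the search tree is the product of the weights of the branches leading to it. By Properties (1) and (3), every $X\in\M(D)$ agrees with exactly one branch in every round. It therefore determines a leaf, at which the set of accepted vertices is $X$. Let $W_\sigma(X)$ be the weight of this leaf. The analysis consists of two lemmas.

\begin{lemma}\label{lem:upper}
For every seed, the total weight of the leaves is at most $1.093\cdot 1.99^n$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If the permutations $\sigma_v$ are independent and uniformly random, then $\E\,W_\sigma(X)\ge1$ for every $X\in\M(D)$.
\end{lemma}

Let us first see that they imply Theorem~\ref{thm:main}. Distinct sets determine distinct leaves, so
\[
|\M(D)|\le \E\sum_{X\in\M(D)}W_\sigma(X)\le 1.093\cdot1.99^n.
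\]
Applied to the disjoint union of $k$ copies of $D$, this gives $|\M(D)|^k\le1.093\cdot1.99^{kn}$. Letting $k$ grow, we get $|\M(D)|\le1.99^n$. The listing algorithm is then given by Proposition~\ref{prop:delay}.

Lemma~\ref{lem:upper} is a calculation, which we leave to Section~\ref{sec:const}. We now prove the other lemma.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $X\in\M(D)$ and a topological order $\prec$ of $D[X]$, and follow the branches that agree with $X$. All pivots belong to $X$. Let $u$ be a pivot with list $(w_1,w_2,w_3)$.
\begin{itemize}
\item The entry $w_i$ is a \emph{record} of $u$ if $w_i\in X$ and $w_j\prec w_i$ for all $j<i$ with $w_j\in X$.
\item The \emph{credit} of $u$ is $c_i$, where $i$ is the least index with $w_i\in X$. If there is no such index, the credit is $0$.
\end{itemize}
Let $C$ be the sum of the credits of all pivots. We first show that records are scarce, and then compare them with credits.

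\begin{claim}\label{cl:record}
For every seed, each vertex is a record of at most one pivot.
\end{claim}
\begin{proof}
Let $w_i$ be a record of $u$. Suppose that $w_i$ also occurs in the list of a pivot $u'$ created after $u$. Then $w_i$ is still in $H$ at the end of the round that creates $u'$. A popped vertex is never in $H$ at the end of the round in which it is popped. Hence the occurrence of $w_i$ pushed by $u$ stays on the stack throughout the rounds that follow the creation of $u$, up to and including the one that creates $u'$. Every pivot created in this period was thus popped from above that occurrence.

We show by induction that every such pivot $p$ satisfies $p\preceq w_j$ for some $j<i$ with $w_j\in X$. If the popped occurrence of $p$ was pushed by $u$, then $p=w_j$ for some $j<i$. Otherwise it was pushed by an earlier pivot $p'$ of the same period. In that case $p\prec p'$ by Property (2), and we apply the induction hypothesis to $p'$.

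In particular $u'\preceq w_j$ for some such $j$. Property (2) also gives $w_i\prec u'$. So $w_i\prec w_j$, which is impossible for a record.
\end{proof}

\begin{claim}\label{cl:credit}
$\E\,C\le6|X|$.
\end{claim}
\begin{proof}
Fix a vertex $u$ and condition on all $\sigma_v$ with $v\ne u$. The permutation $\sigma_u$ is read only when the list of $u$ is arranged. So the conditioning determines whether $u$ becomes a pivot, and which three vertices form its list, while their order remains uniform. If exactly $j$ of them lie in $X$, the conditional expectations are as follows.
\[
\begin{array}{c|c|c}
j&\text{number of records of }u&\text{credit of }u\\\hline
0&0&0\\
1&1&(11+5+2)/3=6\\
2&1+1/2&(11+11+5)/3=9\\
3&1+1/2+1/3&11
\end{array}
\]
In every row the expected credit is six times the expected number of records. Now sum over $u$. By Claim~\ref{cl:record}, there are at most $|X|$ records in total.
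\end{proof}

\begin{claim}\label{cl:weight}
For every seed, $W_\sigma(X)\ge\tau^{C-6|X|}$.
\end{claim}
\begin{proof}
Every vertex of $X$ is accepted once, so $W_\sigma(X)=\tau^{C'-6|X|}$, where $C'$ is the sum of the numbers $c_s$ over all rounds that create a pivot. Rounds starting in state $4$ contribute $0$ to $C'$.

Consider a round that creates a pivot and starts in a state $s\le3$. Since the creation of the previous pivot $u$ there have been exactly $s-1$ rounds, all using Step 3(a). They popped and rejected the first $s-1$ entries of the list of $u$, and the present round pops and accepts entry number $s$. Hence $c_s$ is the credit of $u$. Different pivots have different predecessors and credits are nonnegative, so $C'\le C$. The claim follows because $\tau<1$.
\end{proof}

By Claims~\ref{cl:credit} and~\ref{cl:weight} and Jensen's inequality,
$\E\,W_\sigma(X)\ge\tau^{\E C-6|X|}\ge1$.
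\end{proof}

\section{Verification of the constants}\label{sec:const}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $b=1.99$ and $(z_1,z_2,z_3,z_4)=(1,\ 1.052,\ 1.079,\ 1.093)$. Consider a node of the search tree with state $s$ at which $H$ has $m$ vertices. We prove by induction on $m$ that the paths from this node to the leaves have total weight at most $z_sb^m$. For $m=0$ this holds because $z_s\ge1$. For the induction step we use
\[
\tau^5\le0.937,\quad \tau^{-1}\le1.014,\quad \tau^{-4}\le1.054,\quad \tau^{-6}\le1.082,\quad b^{-1}+b^{-2}+b^{-3}\le0.882.
\]

For Step 1 it suffices to note that $z_4\le b\le bz_s$.

Step 2 is never applied in state $1$. Indeed, state $1$ directly follows Step 3(b), after which, by Property (4), either there is a loop or all vertices are heavy. For $s\ge2$ the required inequality is
\[
\tau^{-6}z_4\,(b^{-1}+b^{-2}+b^{-3})\le1.044\le z_s.
\]

For Step 3 we need $z_{\min(s+1,4)}+\tau^{c_s-6}z_1\le bz_s$. The four cases are
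\[
\begin{array}{ll}
s=1:\quad 1.052+0.937\le 1.99, &\qquad s=2:\quad 1.079+1.014\le 2.09348,\\
s=3:\quad 1.093+1.054\le 2.14721, &\qquad s=4:\quad 1.093+1.082\le 2.17507.
\end{array}
\]
The root has $s=4$ and $m=n$, which gives the lemma.
\end{proof}

\section{Other families of solutions}\label{sec:more}

\subsection{Maximal irredundant sets}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
We branch on partitions $(A,B,U)$ of the vertex set, starting from $A=B=\emptyset$. A partition represents the irredundant sets $X$ with $A\subseteq X\subseteq A\cup U$. Call a vertex \emph{free} if it is not in $N[A]$. Call $v\in U$ \emph{safe} if some free vertex $w$ has $N[w]\cap U=\{v\}$.

Suppose that some $v\in U$ is not safe, and let $w_1,\dots,w_d$ be the free vertices of $N[v]$. For each $i$ choose $u_i\in N[w_i]\cap U$ with $u_i\ne v$. If $v\in X$, then some $w_i$ is a private neighbour of $v$, and so some $u_i$ is outside $X$. We create one branch that moves $v$ to $B$, and in addition the following.
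\begin{itemize}
\item If $d=0$, no further branch.
\item If $d=1$, or if $d=2$ and $u_1=u_2$, a branch that moves $v$ to $A$ and $u_1$ to $B$.
\item If $d=2$ and $u_1\neq u_2$, two branches. One moves $v$ to $A$ and $u_1$ to $B$. The other moves $v,u_1$ to $A$ and $u_2$ to $B$.
\item If $d\ge3$, a branch that moves $v$ to $A$.
\end{itemize}
Every represented set is represented in one of the branches.

Give a partition the potential $\alpha^{-|A\cup B|}\beta^{-|N[A]|}$, where $\alpha=1.735$ and $\beta=1.112$. Moving $v$ to $A$ enlarges $N[A]$ by $d$ vertices. Each of the numbers
\[
\alpha^{-1}+\alpha^{-2}\beta^{-1},\qquad
\alpha^{-1}+(\alpha^{-2}+\alpha^{-3})\beta^{-2},\qquad
\alpha^{-1}+\alpha^{-1}\beta^{-3}
\]
is less than $1$. So branching does not increase the total potential, and the potentials of the leaves sum to at most $1$.

Consider a leaf, where all vertices of $U$ are safe, and let $t=|A\cup B|$. Distinct safe vertices have distinct free witnesses. Hence $|N[A]|\le n-|U|=t$, and the leaf has potential at least $(\alpha\beta)^{-t}$.

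Let $X$ be a maximal irredundant set represented by this leaf. Choose one private neighbour for each vertex of $A$, and let $P\subseteq N[A]$ be the set of chosen vertices. Then $X\subseteq X':=A\cup(U\sm N[P])$. The set $X'$ is irredundant: the vertices of $A$ keep their private neighbours in $P$, and the other vertices are safe. By maximality, $X=X'$. Thus $X$ is determined by a subset of $N[A]$. It is also determined by a subset of $U$. The leaf therefore yields at most $2^{\min(t,n-t)}$ candidates.

Since $1<\alpha\beta<1.93$, the total number of candidates is at most
\[
\max_{0\le t\le n}\ (\alpha\beta)^t\,2^{\min(t,n-t)}\le(2\alpha\beta)^{n/2}\le1.965^n.
\]
Subsets of irredundant sets are irredundant, so each candidate can be tested for maximality in polynomial time. Repetitions are removed by sorting.
\end{proof}

\subsection{Minor-closed classes}

We need three simple facts about such classes.

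\begin{lemma}\label{lem:facts}
For every proper minor-closed class $\Pi$ there is an integer $h\ge1$ such that for all $H\in\Pi$:
\begin{itemize}
\item[(i)] $H$ has at most $h|V(H)|$ edges;
\item[(ii)] for each $S\subseteq V(H)$, there are at most $h(|S|+1)$ distinct sets $N(v)\cap S$ with $v\notin S$;
\item[(iii)] if $h$ vertices of $H$ have the same open neighbourhood, then adding one more vertex with this neighbourhood gives a graph from $\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
Each statement remains true when $h$ grows. Statement (i), with some constant $h_0$, is Mader's theorem~\cite{Mader}.

For (ii), delete the edges with both ends outside $S$. While a vertex outside $S$ has two nonadjacent neighbours, contract it into one of them. Each contraction adds an edge inside $S$, so there are at most $h_0|S|$ contractions. The remaining neighbourhoods are cliques of a $2h_0$-degenerate graph on $S$, and such a graph has at most $4^{h_0}|S|+1$ cliques.

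For (iii), choose $q$ with $K_{q,q}\notin\Pi$ and let $h\ge q$. Then the common neighbourhood $N$ has fewer than $q$ vertices. Suppose that the enlarged graph contains one of the finitely many forbidden minors $F$ of $\Pi$~\cite{RS}. Take a vertex-minimal model of $F$, a spanning tree of each branch set, and one edge representing each edge of $F$. Among the $h+1$ twins, at most $|V(F)|+2|E(F)|$ form a whole branch set or meet a representing edge. By minimality, every other twin in the model has at least two neighbours in the spanning forest. These neighbours lie in $N$, so there are fewer than $q$ such twins. If $h\ge|V(F)|+2|E(F)|+q$, some twin is unused. Then $F$ is a minor of $H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Put $r=64h$, $M_0=32h+1$ and $M_{i+1}=2^{10}h^3M_0M_i$. We may assume that $n$ is large. Let $G_0$ be an edge-maximal spanning subgraph of the input graph $G$ with maximum degree at most $M_r$. All degrees below are taken in $G_0$.

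\smallskip\noindent\textbf{Case A:} \emph{$G_0$ has at least $8hn$ edges.}\smallskip

A uniformly random vertex set spans at least $2hn$ edges of $G_0$ on average. By Proposition~\ref{prop:conc} and Lemma~\ref{lem:facts}(i), it induces a graph from $\Pi$ with probability at most $\exp(-2h^2n/M_r^2)$. Membership in $\Pi$ is hereditary and can be tested in polynomial time~\cite{RS}, so all such sets can be listed by backtracking.

\smallskip\noindent\textbf{Case B:} \emph{$G_0$ has fewer than $8hn$ edges.}\smallskip

The degrees sum to less than $16hn$. Choose $i\in\{0,\dots,r-1\}$ such that the degrees lying in $[M_i,M_{i+1})$ sum to at most $n/4$. Let $Z$ be the set of vertices of degree at least $M_{i+1}$, and put $\delta=1/(4M_0M_i)$. Then $|Z|\le\delta n/(16h^2)$. By the maximality of $G_0$ we have $G-Z=G_0-Z$.

At least $n/2$ vertices have degree less than $M_0$. At least $n/4$ of them have no $G_0$-neighbour with degree in $[M_i,M_{i+1})$. For such a vertex $v$, the set $R_v=N_{G-Z}[v]$ has at most $M_0$ vertices, all of degree less than $M_i$. Each $R_v$ thus meets at most $M_0M_i$ of these sets, itself included. We greedily choose a set $L$ of at least $\delta n$ such vertices whose sets $R_v$ are pairwise disjoint.

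Branch on $S=X\cap Z$, where $X$ is the maximal set we are looking for. Call $N_G(v)\cap S$ the \emph{type} of $v\in L$. We show that only a $2^{-\Omega(n)}$ fraction of the subsets of $V(G)\sm Z$ can be equal to $X\sm Z$, where the constant depends only on $h$.

\smallskip\noindent\textbf{Case B.1:} \emph{There are at least $\delta n/(2h)$ types.}\smallskip

Choose one vertex of each type. By Lemma~\ref{lem:facts}(ii), $X$ contains at most $h(|Z|+1)\le\delta n/(8h)$ of the chosen vertices, that is, at most a quarter of them. Proposition~\ref{prop:conc} gives the required bound.

\smallskip\noindent\textbf{Case B.2:} \emph{There are fewer than $\delta n/(2h)$ types.}\smallskip

Then $L$ contains at least $\delta n/(2h+2)$ disjoint groups, each consisting of $h+1$ vertices of one type. For a group $\{v_0,\dots,v_h\}$, let $R=R_{v_0}\cup\dots\cup R_{v_h}$. If $X\cap R=\{v_1,\dots,v_h\}$, then all vertices of the group have the same neighbourhood in $X$. By Lemma~\ref{lem:facts}(iii) we could then add $v_0$ to $X$, contrary to maximality. So one pattern is excluded on each of $\Omega(n)$ disjoint sets of size at most $(h+1)M_0$, which again gives the bound.

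\smallskip
In both subcases the candidates can be generated directly and tested in polynomial time each.
\end{proof}

\subsection{Directed multicuts}

The construction makes paths unique by a convexity argument that goes back to Behrend~\cite{Behrend}.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Fix a large integer $L$. Let $K$ be much larger than $L$, and put $q=LK^2$. The vertex set is $\{1,\dots,L\}\times\mathbb Z_q^2$, so $n=L^3K^4$. For $i<L$ and $a\in\{1,\dots,K\}$ there is an arc from $(i,x)$ to $(i+1,x+(a,a^2))$. A \emph{line} is a path from the first layer to the last that uses the same $a$ in every step. There are $nK/L$ lines. Each vertex lies on $K$ of them, and these are otherwise disjoint.

A line is the only path between its ends. Indeed, by the choice of $q$, the steps $a_1,\dots,a_{L-1}$ of any such path satisfy $\sum a_j=(L-1)a$ and $\sum a_j^2=(L-1)a^2$ over the integers. Hence $\sum(a_j-a)^2=0$.

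Call a vertex set $X$ \emph{typical} if it contains at most $4\cdot2^{-L}nK/L$ lines, and every vertex $v$ lies on at least $2^{-L}K$ lines contained in $X\cup\{v\}$. For a uniformly random $X$, the first condition fails with probability at most $1/4$, by Markov's inequality. The second fails with probability at most $n\exp(-2K/4^L)$, by Proposition~\ref{prop:conc}. So for large $K$ at least half of all sets are typical.

Select each line independently with probability $p=2^L\sqrt L/K\le1/2$, and let the ends of the selected lines be the terminal pairs. The complement of $X$ is a minimal multicut exactly when
\begin{itemize}
\item no selected line is contained in $X$, and
\item for every $v\notin X$, some selected line $P$ has $P\sm X=\{v\}$.
\end{itemize}
For a fixed $X$ all these events concern disjoint sets of lines, so they are independent. If $X$ is typical, the first has probability at least $e^{-8n/\sqrt L}$, and each of the others has probability at least $1-e^{-\sqrt L}$. The expected number of minimal multicuts is therefore at least
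\[
2^{n-1}\Big(e^{-8/\sqrt L}\,\big(1-e^{-\sqrt L}\big)\Big)^n.
\]
This exceeds $(2-\varepsilon)^n$ when $L$ and then $K$ are large enough.
\end{proof}

\section{Conclusion}\label{sec:concl}

The maximum number of minimal feedback vertex sets of a digraph grows with a base between $21^{1/7}\approx1.5448$ and $1.99$. We do not expect the upper bound to be close to the truth. Our proof uses maximality only through Property (3), and only at vertices of in-degree at most two. Can the bound be brought down to the one known for undirected graphs?

Theorems~\ref{thm:main} and~\ref{thm:cut} also leave a natural case open. Given a digraph and a set $T$ of its vertices, consider the minimal sets that meet every cycle through $T$. Their complements may contain cycles, so the order in Property (2) need not exist, and our count of records no longer applies. Is the number of such sets always $\cO((2-\varepsilon)^n)$ for some $\varepsilon>0$?

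\end{document}
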